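\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\bspec}{\mathfrak{sp}(\mathrm{Borel})}
\newcommand{\cspec}{\mathfrak{sp}(\mathrm{closed})}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}

\begin{document}

\title{The possible partition spectra of the real line}
\author{Claude}
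\date{Autonomous unpublished manuscript}

\begin{abstract}
Into how many Borel sets, and into how many closed sets, can the real line be
partitioned? Assume \gch, and let $D$ be a set of uncountable cardinals that
contains $\aleph_1$, has a maximum, is closed under singular limits, and
contains the successor of each of its members of countable cofinality. Let
$\kappa$ be any member of $D$. We find a cofinality-preserving extension in
which the sizes of the uncountable Borel partitions of $\R$ are exactly the
members of $D$, and the sizes of the uncountable closed partitions are exactly
the members of $D$ that are at least $\kappa$.

If $0^\dagger$ does not exist then all of these restrictions are necessary, so
this classifies the possible pairs of spectra. In particular, the least size
of a nontrivial partition of $\R$ into closed sets can be $\aleph_\w$.
\end{abstract}

\maketitle

\section{Introduction}

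The real line can always be split into $\aleph_1$ Borel sets \cite{Hausdorff},
but it may be impossible to split it into $\aleph_1$ closed sets, even when
$\aleph_1$ meager sets cover it \cite{Miller}. To describe everything that can
happen, Brian \cite{Brian} introduced the two spectra
\begin{align*}
\bspec&=\{\mu>\aleph_0:\R\text{ has a partition into }\mu
        \text{ nonempty Borel sets}\},\\
\cspec&=\{\mu>\aleph_0:\R\text{ has a partition into }\mu
        \text{ nonempty closed sets}\}.
\end{align*}
The least member of $\cspec$ is denoted $\aT$ (or $\acute{\mathfrak n}$ in
\cite{Brian}). We are concerned with the following question.
\begin{itemize}
\item[(Q)] Which pairs of sets can occur as $\bspec$ and $\cspec$?
\end{itemize}

Call a set $D$ of uncountable cardinals \emph{admissible} if
\begin{itemize}
\item[(A1)] $\aleph_1\in D$, and $D$ has a maximum,
\item[(A2)] $\lambda\in D$ whenever $\lambda$ is singular and $D\cap\lambda$
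is unbounded in $\lambda$, and
\item[(A3)] $\lambda^+\in D$ whenever $\lambda\in D$ and $\cf\lambda=\w$.
\end{itemize}
Note that the maximum then has uncountable cofinality. Brian showed
\cite{Brian,Brian2} that $\cspec$ is a final segment of $\bspec$, and that
$\bspec$ is admissible unless $0^\dagger$ exists. We prove that there are no
other restrictions. Over a model of \gch, for every admissible $D$ and every
$\kappa\in D$, one can force
\[
\bspec=D\qquad\text{and}\qquad\cspec=\{\mu\in D:\mu\ge\kappa\}
\]
without changing cofinalities (Theorem~\ref{thm:main}).

Two parts of this statement were known. The main theorem of \cite{Brian}
realizes a final segment $C$ of an admissible set as $\cspec$, provided that
$\min C$ is regular and $|C|<\min C$. It does not determine $\bspec$ between
$\aleph_1$ and $\min C$. Fischer and Schembecker \cite{FS} removed the bound on
$|C|$ when $\min C=\aleph_1$. They left open whether it can be removed for
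larger minima, whether $\aT$ can be singular of uncountable cofinality and
smaller than $\mathfrak c$, and whether $\aT$ can have countable cofinality.
The last of these questions is also asked in \cite[Section~2]{Brian}. All three
have positive answers by Theorem~\ref{thm:main}. In a different direction,
Schembecker \cite{Schembecker} recently obtained a failure of (A3) for both
spectra from a failure of the singular cardinals hypothesis. So some hypothesis
excluding large cardinals is needed for (A3) to be a necessary condition.

Our proof draws on earlier work, much of it about MAD families. Cardinals are
excluded by isomorphism of names, as in \cite{Blass,Brian}, and we allow
isomorphisms between index sets of different sizes, as in \cite{SS,FS}. Closed
sets are added by a variant of the poset in \cite{Brian}, iterated along a
partial order in the manner of Hechler \cite{Hechler}. The Borel partitions come
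from coding one set of reals $\aleph_1$ times, an idea that goes back to
Harrington \cite{Harrington}. The linear order in Section~\ref{sec:order}, and
the placement of a new name at a cut of uncountable cofinality, are modeled on
Shelah's templates \cite{Shelah,Brendle1} and on Brendle's proof that
$\mathfrak a$ can be $\aleph_\w$ \cite{Brendle2}.

The additional difficulty with partitions is that each real must be assigned to
exactly one piece. The assignment must use only $\kappa$ pieces, and it must not
spoil the symmetry of the forcing. Section~\ref{sec:order} constructs such an
assignment. We then use a back-and-forth system of partial isomorphisms, which
takes the place of the analysis of complete subforcings in \cite{FS}.

\section{$\bspec$ and $\aT$ determine $\cspec$}

We use the following known results.

\begin{theorem}\label{thm:known}
\
\begin{enumerate}[\rm(a)]
\item Neither spectrum changes if $\R$ is replaced by another uncountable Polish
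space, and $\cspec$ does not change if ``closed'' is replaced by ``compact'' or
by ``$F_\sigma$'' \cite[Theorems 2.1 and 2.4]{Brian}.
\item $\bspec$ satisfies {\rm(A1)} and {\rm(A2)}, and its maximum is
$\mathfrak c$ \cite{Hausdorff}, \cite[Theorem 2.8]{Brian}.
\item If $0^\dagger$ does not exist, then $\bspec$ satisfies {\rm(A3)}
\cite[Theorem 3.3]{Brian2}.
\item $\cspec=\{\mu\in\bspec:\mu\ge\aT\}$ \cite[Section 5]{Brian2}.
\end{enumerate}
\end{theorem}

Here is the reason for (d). Every Borel set is a continuous injective image of a
closed subset of $\w^\w$ \cite[Theorem 13.7]{Kechris}, and is therefore a
disjoint union of at most $\aT$ compact sets. So a Borel partition of size
$\mu\ge\aT$ can be refined to a closed partition of size $\mu$.

Thus our task is to control $\bspec$ and the single cardinal $\aT$. By (a), we
may work in $2^\w$.

\section{A linear order with many partial isomorphisms}\label{sec:order}

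Fix a cardinal $\kappa\ge\aleph_2$. Let $\tau=\kappa$ if $\kappa$ is regular,
and let $\tau=\max\{\cf\kappa,\aleph_2\}$ otherwise. A \emph{gauge} is a
function $\chi$ from $\kappa^+$ to the regular cardinals in $[\aleph_2,\kappa]$
such that, for every cardinal $\nu<\kappa$:
\begin{itemize}
\item[($\chi$1)] if $\nu\le\tau$, then $\chi(\xi)>\nu$ for all $\xi$;
\item[($\chi$2)] given strictly increasing continuous sequences
$\langle\gamma^k_\alpha:\alpha<\tau\rangle$ in $\kappa^+$, for $k<\w$, there are
stationarily many $\alpha<\tau$ of cofinality $\w_1$ such that
$\chi(\gamma^k_\alpha)>\nu$ for all $k$.
\end{itemize}

\begin{lemma}\label{lem:gauge}
There is a gauge if $\kappa$ is regular or if $V=L$. If $\tau^{<\tau}=\tau$,
there is a gauge in a forcing extension with the same cofinalities and no new
countable sequences of ordinals.
\end{lemma}

\begin{proof}
For regular $\kappa$, take the constant function with value $\kappa$. Suppose
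$\kappa$ is singular, and fix a set $\Sigma$ of $\cf\kappa$ regular cardinals in
$(\tau,\kappa)$ that is cofinal in $\kappa$. Every $\chi:\kappa^+\to\Sigma$
satisfies ($\chi$1).

If $\tau^{<\tau}=\tau$, add such a $\chi$ by partial functions of size
${<}\tau$. This forcing is ${<}\tau$-closed and $\tau^+$-cc. In checking
($\chi$2) we may assume that the given sequences lie in $V$, because their
sequence of suprema does, and two continuous $\tau$-sequences with the same
supremum agree on a club. Let $p_0$ force that $\dot C$ is a club in $\tau$.
Choose decreasing conditions $p_j$ and increasing ordinals $\alpha_j$, for
$j<\w_1$, so that $p_{j+1}\Vdash\alpha_j\in\dot C$ and
$\gamma^k_\alpha\notin\dom p_j$ for all $k$ and all $\alpha\ge\alpha_j$. Put
$\alpha=\sup_j\alpha_j$. Then $\bigcup_jp_j$ forces $\alpha\in\dot C$, and it can
be extended to give every $\gamma^k_\alpha$ a value above $\nu$.

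If $V=L$, Jensen's global square \cite{Jensen} gives, for each singular limit
ordinal $\gamma$, a club $C_\gamma\sub\gamma$ of order type ${<}\gamma$ such that
every limit point $\delta<\gamma$ of $C_\gamma$ is singular and has
$C_\delta=C_\gamma\cap\delta$. Let $c(\gamma)=c(\otp C_\gamma)$ for singular
limit $\gamma>\tau$, and $c(\gamma)=\gamma$ otherwise. By induction on its
supremum, each strictly increasing continuous sequence
$\langle\gamma_\alpha:\alpha<\tau\rangle$ has $c(\gamma_\alpha)=\alpha$ on a
club. Split $\{\alpha<\tau:\cf\alpha=\w_1\}$ into stationary sets $S_\sigma$, for
$\sigma\in\Sigma$, and choose $\chi:\kappa^+\to\Sigma$ with
$\chi(\gamma)=\sigma$ whenever $c(\gamma)\in S_\sigma$.
\end{proof}

Fix a gauge $\chi$. We define a tree $\Lambda$ of finite sequences of pairs
$(\eps,\xi)$, where $\eps\in\{-,+\}$ and $\xi$ is an ordinal. The \emph{index} of
a nonempty sequence is the ordinal in its last pair. The root $o$ is the empty
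sequence. Its children are the \emph{top nodes} $[\xi]=\langle(+,\xi)\rangle$,
for $\xi<\tau$. A node $t\ne o$ with index $\xi$ is a \emph{leaf} if
$\cf\xi=\w$, and then it has no children. Otherwise $t$ is \emph{branching}, and
it has a left child $t\cat(-,\zeta)$ and a right child $t\cat(+,\zeta)$ for each
$\zeta$ below the ordinal product $\kappa\cdot\chi(\xi)$. \emph{Siblings} are
children of the same node on the same side. Clearly $|\Lambda|=\kappa$.

Let $I_t$ be the set of nodes extending $t$, including $t$ itself. Order
$\Lambda$ linearly by requiring, for $\zeta<\zeta'$, that
\[
I_{t\cat(-,\zeta')}<I_{t\cat(-,\zeta)}<t<I_{t\cat(+,\zeta)}<I_{t\cat(+,\zeta')}.
\]
Words such as ``above'' and ``limit'' refer to this linear order. Each $I_t$ is
convex, and the following facts are immediate.
\begin{itemize}
\item[(O1)] $\Lambda$ has least element $o$ and cofinality $\tau$. If $t$ is
branching with index $\xi$, then $I_t$ has cofinality and coinitiality
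$\chi(\xi)$.
\item[(O2)] A right leaf is the supremum of its siblings of smaller index, and a
left leaf is their infimum. Every point other than a left leaf is immediately
followed by some $I_s$ with $s$ branching. Every point other than $o$ or a right
leaf is immediately preceded by such a set.
\end{itemize}

Next we \emph{mark} certain branching nodes. A marked node $t$ receives an
ordinal \emph{rank} and a \emph{label} $\lab(t)\in\Lambda$ lying above $I_t$.
Each branching top node $[\xi]$ is marked, with rank $\w_1$ and label
$[\xi+\w]$. Now let $w$ be any branching node. For each $r<\w_1$, and each $b$
above $I_w$ whose length is at most that of $w$, mark one branching child of $w$
of uncountable index, giving it rank $r$ and label $b$. There are $\kappa$
children available, so different pairs $(r,b)$ can be given different children.
No other nodes are marked. By passing repeatedly to children of index $0$, we
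obtain:
\begin{itemize}
\item[(O3)] If $u$ is branching, $r<\w_1$, and $b$ lies above $I_u$, then some
marked node $v$ properly extending $u$ has rank $r$ and label $b$, and no node
strictly between $u$ and $v$ in the tree is marked.
\end{itemize}

We use the marks to define a point $\varrho(A)$ for each nonempty
$A\sub\Lambda$. If $A$ has a least element, let $\varrho(A)=\min A$. Otherwise
consider the \emph{path} of $A$, which is the set of all $t$ such that
$A\cap I_t$ is coinitial in $A$. This is a chain in the tree, and it contains a
branching top node. A marked node on the path \emph{claims} $A$ if all longer
marked nodes on the path have smaller rank. The top node on the path claims $A$,
and the ranks of the claiming nodes strictly decrease. So there is a longest
claiming node, and we let $\varrho(A)$ be its label.

Observe that $\varrho(A)$ depends only on the upward closure of $A$, and belongs
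to that upward closure. The definition also applies to sets $A$ in forcing
extensions, with $\Lambda$ and its marks held fixed, and it is absolute.

A countable set $J\sub\Lambda$ is \emph{good} if $o\in J$ and:
\begin{itemize}
\item[(G1)] every leaf in $J$ is a limit of points of $J$;
\item[(G2)] every strictly monotone $\w$-sequence in $J$ either converges to a
point of $J$ or is \emph{matched} in $J$, meaning that there is a sequence in $J$
approaching it monotonically from the other side, with no point of $\Lambda$
between the two sequences;
\item[(G3)] $\varrho(A)\in J$ for every nonempty $A\sub J$ in every forcing
extension.
\end{itemize}
An \emph{isomorphism} is an order-preserving bijection $f:J\to J'$ between good
sets such that $f(\varrho(A))=\varrho(f[A])$ for all $A$ as in (G3). Inverses
and compositions of isomorphisms are isomorphisms. A \emph{gap} of $J$ is an
interval $(a,b)$ of $\Lambda$, where $a<b$ are consecutive members of
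$J\cup\{\infty\}$.

\begin{lemma}\label{lem:good}
\
\begin{enumerate}[\rm(a)]
\item If $J$ is good, then its gaps cover $\Lambda\setminus J$. Each gap is
nonempty and has uncountable cofinality and coinitiality.
\item The union of two good sets is good. If $f$ and $g$ are isomorphisms and
$f\cup g$ is a strictly increasing function, then $f\cup g$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\notin J$. By (G2), $J$ has a greatest point below $\ell$, and it has a
least point above $\ell$ if it has any. So $\ell$ lies in a gap. If $(a,b)$ is a
gap, then by (G1) and (O2), $a$ is not a left leaf and $b$ is not a right leaf.
Now (a) follows from (O1) and (O2).

For (b), note that each sequence in $J\cup J'$ has a subsequence in $J$ or in
$J'$, and each subset of $J\cup J'$ has a coinitial subset contained in $J$ or in
$J'$.
\end{proof}

A countable set $K\sub\Lambda$ is \emph{full} if it contains $o$, is closed under
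initial segments and labels, and has the following property. For each $t\in K$
and each sign $\eps$, the set $X=\{\xi:t\cat(\eps,\xi)\in K\}$ contains all of
its limit points, these limit points are exactly its members of cofinality $\w$,
and $\xi+1\in X$ for every other $\xi\in X$. The union of two full sets is full.
A \emph{similarity} is a bijection between full sets that preserves the linear
order, the tree order, the property of being marked, ranks, and labels.

\begin{lemma}\label{lem:full}
Every countable subset of $\Lambda$ is contained in a full set. Full sets are
good, and similarities are isomorphisms.
\end{lemma}

\begin{proof}
Close the given set, together with $o$, under the following operations: taking
initial segments, taking labels, passing from a branching node to its next
sibling, and adding for each leaf a sequence of siblings converging to it. Then
add every leaf that is a limit of siblings already present. The result is
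countable and full.

Let $K$ be full. Then (G1) is clear. Given a strictly monotone sequence in $K$,
consider the nodes $t$ for which $I_t$ contains almost all of its terms. They
form a chain in $K$, and there are two cases.

(i) The chain has a last node $t$. Then the terms eventually run through sets
$I_{t\cat(\eps,\xi)}$, with $\eps$ fixed and $\xi$ increasing to the index of a
leaf in $K$. The sequence converges to that leaf.

(ii) The chain is an infinite branch. If $t$ and $s$ are consecutive nodes on it,
then $K\cap I_t$ has points on both sides of $I_s$, namely $t$ and the next
sibling of $s$. So $K$ contains a sequence following the same branch from the
other side. A point between the two sequences would lie in $I_t$ for every $t$ on
the branch, which is impossible.

This proves (G2). Finally, if $A\sub K$ has no least element, then its path is
contained in $K$ and is determined by the two orders on $K$. This gives (G3) and
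the assertion about similarities.
\end{proof}

The next lemma is the reason for the marks. It says that any full set, including
its top nodes, can be imitated inside any $I_u$ with $u$ branching.

\begin{lemma}\label{lem:copy}
Let $f:J\to J'$ be an isomorphism, and let $K\supseteq J$ be full. Let $\HH$ be a
family of pairwise disjoint convex subsets of $\Lambda\setminus J$ that covers
$K\setminus J$. Suppose that each $H\in\HH$ meets $K$ and has uncountable
cofinality and coinitiality, and that each gap of $J$ contains only finitely many
members of $\HH$. Let branching nodes $u_H$ be given such that the assignment
\[
\{j\}\mapsto\{f(j)\}\quad(j\in J),\qquad H\mapsto I_{u_H}\quad(H\in\HH)
\]
strictly preserves the order between these sets. Then $f$ extends to an
isomorphism $f^*$ with domain $K$ that maps $K\cap H$ into $I_{u_H}$ for every
$H\in\HH$.
\end{lemma}

\begin{proof}
Fix $r^*<\w_1$ above all countable ranks occurring in $K$. We define maps
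$\varphi_H:K\to I_{u_H}$, and put $f^*(k)=\varphi_H(k)$ for $k\in K\cap H$. The
definition is simultaneous for all $H$. It treats first the root and the top
leaves, and then the remaining nodes by recursion on length.

Let $\varphi_H(o)=u_H$. Suppose $s=t\cat(\eps,\xi)\in K$, let $X$ be the set of
indices of $s$ and its siblings in $K$, and put
\[
s^\circ=\varphi_H(t)\cat(\eps,\otp(X\cap\xi)).
\]
This node is unmarked, since its index is countable and it is not a top node.
Because $K$ is full, $s^\circ$ is a leaf if and only if $s$ is. If $s$ is
unmarked or $I_s\cap H=\emptyset$, let $\varphi_H(s)=s^\circ$. Otherwise use (O3)
to choose a marked node $\varphi_H(s)$ properly extending $s^\circ$, with no
marked node in between, whose label is $f^*(\lab(s))$. Its rank is to be $r^*$ if
$s$ is a top node, and the rank of $s$ if not.

We must check that (O3) applies. The point $f^*(\lab(s))$ has already been
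defined, because $\lab(s)$ is a top leaf or is shorter than $s$. Since $\lab(s)$
lies above $I_s$ and $I_s$ meets $H$, either $\lab(s)$ lies above $H$ or it
belongs to $H$. In the first case $f^*(\lab(s))$ lies above $I_{u_H}$. In the
second case it lies above $I_{s^\circ}$, because at every step $\varphi_H$ sends
the children of $t$ into the sets $I_v$ for distinct children $v$ of
$\varphi_H(t)$, preserving their sides and their order.

Thus each $\varphi_H$ preserves the linear order, the tree order, and the
property of being or not being a leaf. Hence $f^*$ is strictly increasing. Let
$K'=f^*[K]$.

A leaf of $K'$ either belongs to $J'$ or has the form $\varphi_H(k)$ for a leaf
$k\in K\cap H$. In the latter case $k$ is a limit of siblings in $K\cap H$, and
their images converge to $\varphi_H(k)$. So $K'$ satisfies (G1).

For (G2), take a strictly monotone sequence in $K$. Suppose almost all of its
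terms lie in one $H$. As $H$ has uncountable cofinality and coinitiality, it also
contains the limit in case (i) of Lemma~\ref{lem:full}, and a tail of the
matching sequence in case (ii). In case (i) the images converge to the image of
the limit. In case (ii) the images of the two sequences follow one infinite
branch from opposite sides, so they are matched. If no $H$ contains almost all
terms, then each gap of $J$ contains only finitely many. The sequence is then
interleaved with a sequence in $J$, and (G2) for $J'$ applies to the image of
that sequence.

Finally, let $A\sub K$ be a nonempty set in some forcing extension. We show that
$\varrho(f^*[A])=f^*(\varrho(A))$, which also gives (G3). We may assume that $A$
has no least element. Suppose first that no $A\cap H$ is coinitial in $A$. Since
each gap contains only finitely many $H$, the set $A$ has the same upward closure
as some subset of $J$, and the equation follows from the one for $f$.

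Otherwise we may assume $A\sub H$. A node $t\in K$ is on the path of $A$ if and
only if $\varphi_H(t)$ is on the path of $\varphi_H[A]$, and for such $t$ the set
$I_t$ meets $H$. So the marked nodes on the path of $\varphi_H[A]$ that properly
extend $u_H$ are precisely the images of the marked nodes on the path of $A$.
Their ranks are unchanged, except that $\w_1$ has become $r^*$, which still
exceeds all later ranks. Consequently, if $t$ is the longest node claiming $A$,
then $\varphi_H(t)$ is the longest node claiming $\varphi_H[A]$. Its label is
$f^*(\lab(t))=f^*(\varrho(A))$.
\end{proof}

\begin{corollary}\label{cor:extend}
If $f$ is an isomorphism and $Z,Z'\sub\Lambda$ are countable, then $f$ extends to
an isomorphism whose domain contains $Z$ and whose new values lie outside $Z'$.
\end{corollary}

\begin{proof}
Take a full $K\supseteq Z\cup\dom f$, and let $\HH$ consist of the gaps of
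$\dom f$ that meet $K$. If $H=(a,b)$, then $(f(a),f(b))$ is a gap of the range of
$f$, where $f(\infty)=\infty$. The point $f(a)$ is immediately followed by $I_s$
for some branching $s$. Let $u_H$ be a branching left child of $s$ with index so
large that $I_{u_H}$ lies below $f(b)$ and misses $Z'$. Apply
Lemma~\ref{lem:copy}.
\end{proof}

\section{Forcing an arbitrary pair of spectra}

\begin{theorem}\label{thm:main}
Let $D$ be admissible, let $\kappa\in D$, and assume \gch\ holds up to $\max D$.
There is a cofinality-preserving forcing extension in which
\[
\bspec=D\qquad\text{and}\qquad\cspec=\{\mu\in D:\mu\ge\kappa\}.
\]
The forcing can be taken to be ccc if $\kappa$ is regular or if $V=L$.
\end{theorem}

We record the consequences first. The answer to (Q) is as follows.

\begin{corollary}\label{cor:class}
Assume that \gch\ holds and $0^\dagger$ does not exist. For sets of cardinals $D$
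and $C$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\bspec=D$ and $\cspec=C$ in some cofinality-preserving set-generic
extension.
\item $D$ is admissible and $C$ is a nonempty final segment of $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Set forcing does not add $0^\dagger$, so (1) implies (2) by
Theorem~\ref{thm:known}. The converse is Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:closed}
Assume \gch. Let $C$ be a set of uncountable cardinals that has a maximum and
satisfies {\rm(A2)} and {\rm(A3)}. Then $\cspec=C$ and
$\bspec=C\cup\{\aleph_1\}$ in a cofinality-preserving extension. The extension
can be taken to be ccc if $\min C$ is regular.
\end{corollary}

\begin{proof}
Take $D=C\cup\{\aleph_1\}$ and $\kappa=\min C$.
\end{proof}

\begin{corollary}
It is consistent that $\aT=\aleph_{\w_1}<\mathfrak c$. Also, for each
$A\sub\w\setminus\{0\}$ with $1\in A$, it is consistent that $\aT=\aleph_\w$ and
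$\bspec=\{\aleph_n:n\in A\}\cup\{\aleph_\w,\aleph_{\w+1}\}$.
\end{corollary}

\begin{proof}
For the first statement take $D=\{\aleph_1,\aleph_{\w_1},\aleph_{\w_1+1}\}$ and
$\kappa=\aleph_{\w_1}$. For the second take the given set as $D$, and
$\kappa=\aleph_\w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\max D$. If $\kappa\ge\aleph_2$, then by Lemma~\ref{lem:gauge} we may
assume that there is a gauge, and we let $\Lambda$ be as in
Section~\ref{sec:order}. If $\kappa=\aleph_1$, let $\Lambda=\{o\}$ and
$\varrho(\Lambda)=o$, and regard $\Lambda$ as good and full. The rest of the
forcing will be ccc. The only consequence of \gch\ that we still need is that
$\mu^{\aleph_0}=\mu$ for all $\mu\le\theta$ of uncountable cofinality. This
survives the forcing in Lemma~\ref{lem:gauge}.

Fix a set $B$ of size $\theta$ and pairwise disjoint sets $Y_i$, for $i\in B$,
such that $\{|Y_i|:i\in B\}=D$. Put $Y=\bigcup_iY_i$ and
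$\Omega=\Lambda\cup B\cup Y$, where we take these three sets to be disjoint. A
countable $J\sub\Omega$ is \emph{good} if $J\cap\Lambda$ is good and $i\in J$
whenever $J$ meets $Y_i$. It is \emph{full} if, in addition, $J\cap\Lambda$ is
full. An \emph{isomorphism} is now a bijection $f$ between good subsets of
$\Omega$ that restricts to an isomorphism of their $\Lambda$-parts, maps points
of $B$ into $B$, and maps points of $Y_i$ into $Y_{f(i)}$. We do not require
$|Y_i|=|Y_{f(i)}|$. Since $B$ and all the $Y_i$ are uncountable,
Corollary~\ref{cor:extend} holds for $\Omega$. So does Lemma~\ref{lem:good}(b),
provided that $f\cup g$ is injective and is increasing on $\Lambda$.

The forcing has two kinds of coordinates. Each $a\in\Lambda\cup Y$ is a
\emph{Cohen coordinate}, of height $0$. Each triple $(a,h,n)$ with
$a\in\Lambda\cup B$, $0<h<\w_1$, and $n<\w$ is a \emph{covering coordinate}, of
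height $h$. In both cases $a$ is the \emph{address} of the coordinate. Its
\emph{position} is $a$ if $a\in\Lambda$, and is $o$ otherwise. The \emph{memory}
$m(e)$ of a covering coordinate $e$ consists of the coordinates whose height is
smaller than that of $e$ and whose position is at most that of $e$. A set of
coordinates is \emph{downward closed} if it includes the memory of each covering
coordinate in it. Every $m(e)$ is downward closed.

We define a poset $\PP$ by recursion on height. Write $\PP_S$ for the set of
conditions with domain contained in $S$. For each covering coordinate
$e=(a,h,n)$ we shall specify a $\PP_{m(e)}$-name for a set
$W_e=W_{a,h}\sub2^\w$. A \emph{nice name} for a member of $2^\w$ is given by
assigning to each bit a maximal antichain and a function from that antichain to
$2$. A condition is a finite function $p$ on coordinates such that:
\begin{itemize}
\item[$\circ$] if $e\in\dom p$ is a Cohen coordinate, then $p(e)\in2^{<\w}$;
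\item[$\circ$] if $e\in\dom p$ is a covering coordinate, then $p(e)=(O,F)$, where
$O\sub2^\w$ is clopen (possibly empty), $F$ is a finite set of nice
$\PP_{m(e)}$-names for members of $2^\w$, and $p\rest m(e)$ is a condition
forcing $\dot x\in O\cap\dot W_e$ for every $\dot x\in F$.
\end{itemize}
The \emph{stem} of $p$ at $e$ is $p(e)$ in the first case and $O$ in the second.
To extend a condition one may enlarge its domain, lengthen its binary sequences,
shrink its sets $O$, and enlarge its sets $F$.

Two facts hold at each stage of the recursion, whatever the names $\dot W_e$ are.
\begin{itemize}
\item[(P1)] Conditions having the same stems at all common coordinates are
compatible. Hence $\PP$ is ccc.
\item[(P2)] Suppose $S$ is downward closed, $p\in\PP$, and $q\in\PP_S$ extends
$p\rest S$. Then replacing $p\rest S$ by $q$ gives a condition extending $p$.
Hence $\PP_S$ is a complete subposet of $\PP$.
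\end{itemize}
In (P1), the common extension is obtained by taking unions of the sets $F$, and
the ccc follows from the $\Delta$-system lemma because there are only countably
many stems. In both (P1) and (P2), one sees that the new function is a condition
by induction on height: its restriction to $m(e)$ extends a condition that
already forces what is required at $e$.

Given a generic filter $G$ and a downward closed $S$, let $V_S=V[G\cap\PP_S]$.
Write $\PP_h$ and $V_h$ when $S$ consists of the coordinates of height ${<}h$.
Write $\PP_h^\ell$ and $V_h^\ell$ when it consists of those of height ${<}h$ and
position ${\le}\ell$. Thus $\PP=\PP_{\w_1}$, and every real in $V[G]$ belongs to
$V_h^\ell$ for some $h<\w_1$ and $\ell\in\Lambda$. A Cohen coordinate $a$ adds a
real $c_a$. A covering coordinate $e$ adds a closed set $C_e$, the intersection
of the stems at $e$ of the members of $G$. Let
\[
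X_{a,h}=\bigcup_{n<\w}C_{(a,h,n)},\qquad
U_h(x)=\{\ell\in\Lambda:x\in V_h^\ell\}\quad(x\in2^\w\cap V_h).
\]
Each $U_h(x)$ is a nonempty final segment of $\Lambda$.

We can now complete the recursion. For $i\in B$, let
$W_{i,h}=\{c_y:y\in Y_i\}$. For $a\in\Lambda$, let $W_{a,h}$ be the set of all
$x\in2^\w\cap V_h^a$ such that
\[
\varrho(U_h(x))=a,\quad\text{and}\quad
x\notin X_{b,h'}\text{ whenever }b\in\Lambda,\ b\le a,\ 0<h'<h.
\]
This set belongs to $V_h^a$, as required, since $U_h(x)$ can be computed in
$V_h^a$ for $x\in V_h^a$.

The \emph{support} of a condition or nice name is the set of all addresses that
occur in it hereditarily. By the ccc and induction on height, supports are
countable, and there are at most $\theta^{\aleph_0}=\theta$ conditions and nice
names. As $\PP$ adds $\theta$ Cohen reals, it forces $\mathfrak c=\theta$.

\begin{lemma}\label{lem:generic}
Let $e=(a,h,n)$ be a covering coordinate.
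\begin{enumerate}[\rm(a)]
\item $W_{a,h}\sub X_{a,h}$, and $C_e$ is nowhere dense.
\item Suppose $S$ is downward closed, $m(e)\sub S$, and $e\notin S$. If $N$ is a
closed set coded in $V_S$ and $N\cap W_e=\emptyset$, then $N\cap C_e=\emptyset$.
In particular, $C_e\cap V_S\sub W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $p$ forces $\dot x\in\dot W_{a,h}$, where $\dot x$ is a nice
$\PP_{m(e)}$-name. We may extend $p$ by putting $(2^\w,\{\dot x\})$ at an unused
coordinate $(a,h,n')$. This forces $\dot x\in\dot X_{a,h}$, and proves the first
part of (a).

For (b), let $\dot N$ be a $\PP_S$-name, let $p$ force
$\dot N\cap\dot W_e=\emptyset$, and assume $p(e)=(O,F)$. Then $p\rest S$ forces
the finitely many reals named in $F$ to lie in $O\setminus\dot N$. So there are
$q\le p\rest S$ in $\PP_S$ and a clopen $O'\sub O$ such that $q$ forces $O'$ to
contain these reals and to miss $\dot N$. By (P2), $q\rest m(e)$ already forces
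these reals into $O'$. Replace $p\rest S$ by $q$ and $O$ by $O'$. The resulting
condition forces $\dot C_e\cap\dot N=\emptyset$. In the same way, we can remove
from $O$ a nonempty clopen part of any given nonempty open set. So $C_e$ is
nowhere dense.
\end{proof}

\begin{lemma}\label{lem:define}
Let $S\sub T$ be downward closed, let $\dot y$ be a nice $\PP_T$-name, and let
$q\in\PP$. Suppose that no two extensions of $q$, agreeing with each other on $S$
and with $q$ outside $T$, decide a bit of $\dot y$ in opposite ways. Then $q$
forces $\dot y\in V_S$.

Consequently, $U_h(x)=U_{h'}(x)$ whenever $h'\le h$ and $x\in2^\w\cap V_{h'}$.
\end{lemma}

\begin{proof}
Let $q\in G$. We claim that $y(n)=v$ if and only if some $r\le q\rest T$ in
$\PP_T$ forces $\dot y(n)=v$ and has $r\rest S\in G$. This will show $y\in V_S$.
The forward direction is clear. For the converse, suppose $r_0$ and $r_1$ are
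witnesses for the two values. Take $s\in G\cap\PP_S$ extending $r_0\rest S$ and
$r_1\rest S$. Let $q_v$ agree with $s$ on $S$, with $r_v$ on $T\setminus S$, and
with $q$ elsewhere. By (P2) these are conditions, contrary to the hypothesis.

Now suppose $q$ forces $\dot x=\dot y$, where $\dot x$ is a nice $\PP_{h'}$-name
and $\dot y$ is a nice $\PP_h^\ell$-name. Let $S$ and $T$ be the sets of
coordinates of $\PP_{h'}^\ell$ and $\PP_h^\ell$. Two extensions as in the
hypothesis agree at all heights below $h'$, so they cannot decide a bit of
$\dot x$ in opposite ways. Hence $2^\w\cap V_{h'}\cap V_h^\ell\sub V_{h'}^\ell$,
which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:partitions}
In $V[G]$, we have $D\sub\bspec$ and $\aT\le\kappa$.
\end{lemma}

\begin{proof}
Given $\mu\in D$, choose $i\in B$ with $|Y_i|=\mu$, and let
$W=\{c_y:y\in Y_i\}$. By Lemma~\ref{lem:generic}, $W\sub X_{i,h}$ and
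$X_{i,h}\cap V_h=W$ for every $h$. So $W=\bigcap_{0<h<\w_1}X_{i,h}$. The
singletons from $W$, together with the nonempty sets of the form
\[
\Big(\bigcap_{0<h'<h}X_{i,h'}\Big)\setminus X_{i,h}\qquad(0<h<\w_1),
\]
partition $2^\w$ into $\mu$ Borel sets.

Next consider the sets $X_{a,h}$ with $a\in\Lambda$. They cover $2^\w$. Indeed,
if $x\in V_h$ and $a=\varrho(U_h(x))$, then $a\in U_h(x)$. So either $x$ lies in
some $X_{b,h'}$ with $b\in\Lambda$ and $h'<h$, or $x\in W_{a,h}\sub X_{a,h}$.

To see that they are pairwise disjoint, let $e=(a,h,n)$ and $e'=(b,h',n')$, where
$a,b\in\Lambda$, $h'\le h$, and $(a,h)\ne(b,h')$. We first show
$W_e\cap C_{e'}=\emptyset$. If $e'\in m(e)$, this is part of the definition of
$W_e$. If not, then $a\ne b$, and $W_e\cap W_{e'}=\emptyset$ by
Lemma~\ref{lem:define}. As $W_e\sub V_{m(e)}$, Lemma~\ref{lem:generic}(b),
applied to $e'$ and $S=m(e)\cup m(e')$, again gives $W_e\cap C_{e'}=\emptyset$.
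Now apply Lemma~\ref{lem:generic}(b) to $e$, with $N=C_{e'}$ and
$S=m(e)\cup m(e')\cup\{e'\}$. This gives $C_e\cap C_{e'}=\emptyset$.

We have partitioned $2^\w$ into at most $\kappa$ meager $F_\sigma$ sets. By the
Baire category theorem, uncountably many of them are nonempty. So $\aT\le\kappa$
by Theorem~\ref{thm:known}(a).
\end{proof}

It remains to exclude the unwanted cardinals. If the domain of an isomorphism $f$
contains the support of a condition or nice name $z$, let $f(z)$ be the result of
replacing each address $a$ in $z$, hereditarily, by $f(a)$. By a \emph{statement
about reals} we mean a statement with real parameters that is evaluated in
$L(\R)$. Membership in a coded Borel set is an example.

\begin{lemma}\label{lem:transfer}
The following hold for $0<h\le\w_1$ and every isomorphism $f$, for conditions and
names whose supports are contained in $\dom f$.
\begin{enumerate}[\rm(a)]
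\item If $p\in\PP_h$, then $f(p)\in\PP_h$.
\item $f$ sends nice $\PP_h$-names to nice $\PP_h$-names. For any statement
$\psi$ about reals, $p\Vdash_{\PP_h}\psi(\dot x_1,\dots,\dot x_k)$ if and only if
$f(p)\Vdash_{\PP_h}\psi(f(\dot x_1),\dots,f(\dot x_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $h=1$, and at a limit it follows from the earlier cases.
Assume (a) holds at $h$ for all isomorphisms. We prove (b) at $h$, and then (a)
at $h+1$ if $h<\w_1$.

Order the isomorphisms by extension, let $\Gamma$ be a generic filter for this
poset containing $f$, and put $\pi=\bigcup\Gamma$. By Corollary~\ref{cor:extend},
$\pi$ is a permutation of $\Omega$, and every subset of $\Omega$ that is
countable in $V$ is contained in the domain and the range of a member of
$\Gamma$. So $\pi$ and $\pi^{-1}$ send objects of $V$ with countable support to
objects of $V$. By (a), and because extension of conditions is defined
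syntactically, $\pi$ induces an automorphism of $\PP_h$. It maps $\PP_h^\ell$
onto $\PP_h^{\pi(\ell)}$. The maximal antichains in $V$ are countable, so $\pi$
permutes them. Hence it also permutes the nice names.

Let $G$ be $\PP_h$-generic over $V[\Gamma]$, and let $G'=\pi[G]$. Both filters
are generic over $V$, and $\dot x^G=\pi(\dot x)^{G'}$ for every nice name
$\dot x$. In particular, $V[G]$ and $V[G']$ have the same reals. If $p$ forces
$\psi(\dot x_1,\dots,\dot x_k)$ and an extension $\pi(q)$ of $\pi(p)$ forces the
negation of the translated statement, we get a contradiction by taking $q\in G$.
Together with the same argument for $f^{-1}$, this proves (b).

Before continuing, we show that $U_h(x)$ is determined by countably much
information.

\smallskip
\noindent\emph{Claim.} If a good set $J$ contains the support of a nice
$\PP_h$-name $\dot x$, then $U_h(\dot x)$ is forced to be the upward closure of
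$U_h(\dot x)\cap J$.
\smallskip

Let $\ell'\in\Lambda$, and let $\ell$ be the greatest point of $J\cap\Lambda$
with $\ell\le\ell'$, which exists by Lemma~\ref{lem:good}(a). Suppose
$q\in\PP_h$ forces $\dot x=\dot y$, where $\dot y$ is a nice
$\PP_h^{\ell'}$-name. We must show that $q$ forces $\dot x\in V_h^\ell$. If it
does not, Lemma~\ref{lem:define} gives $q_0,q_1\in\PP_h$ and $n<\w$ such that
$q_v\Vdash\dot x(n)=v$, and $q_0,q_1$ differ only at positions in $(\ell,\ell']$.
In particular, they agree at every coordinate whose address is in $J$. Extend the
identity on $J$ to an isomorphism $g$ that is defined on the support of $q_1$ and
takes its new values outside the support of $q_0$. Then $g(q_1)$ and $q_0$ have
the same stems at their common coordinates, so they are compatible by (P1). But
$g(\dot x)=\dot x$, so $g(q_1)\Vdash\dot x(n)=1$ by (b). This contradiction
proves the claim.

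Return to $\pi$, $G$, and $G'$, and use primes for objects computed from $G'$. We
have $c'_{\pi(a)}=c_a$, and $X'_{\pi(a),h'}=X_{a,h'}$ for $0<h'<h$. For a real
$x$ we have $U'_h(x)=\pi[U_h(x)]$. By the claim, $U_h(x)$ is the upward closure
of a subset $A$ of a good set from $V$, and so $A$ is contained in the domain of
a member of $\Gamma$. Therefore
\[
\varrho(U'_h(x))=\varrho(\pi[A])=\pi(\varrho(A))=\pi(\varrho(U_h(x))).
\]
It follows that $W'_{\pi(a),h}=W_{a,h}$ for $a\in\Lambda$. The same equation
holds for $a\in B$, because $\pi[Y_a]=Y_{\pi(a)}$. As in the proof of (b), if
$r\in\PP_h$ forces $\dot x\in O\cap\dot W_{a,h}$, then $\pi(r)$ forces
$\pi(\dot x)\in O\cap\dot W_{\pi(a),h}$. Since $\pi$ also respects memories, it
preserves the requirement on conditions at coordinates of height $h$. This is (a)
at $h+1$.
\end{proof}

For regular $\kappa$, the next lemma amounts to the existence of Cohen reals over
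small sets of reals. For singular $\kappa$, the disjointness of the pieces is
essential.

\begin{lemma}\label{lem:small}
In $V[G]$, we have $\aT\ge\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\aleph_1\le\nu<\kappa$ and that $2^\w$ is partitioned into $\nu$
closed sets in $V[G]$. Remove every basic open set that meets only countably many
pieces. What remains is a nonempty closed set, each nonempty relatively open
subset of which meets uncountably many pieces. It is homeomorphic to $2^\w$, and
every piece is nowhere dense in it. So we may assume that some $p_0$ forces
$\dot N_\beta$, for $\beta<\nu$, to be pairwise disjoint closed nowhere dense
sets covering $2^\w$, possibly with some of them empty. Choose a good set
$J_\beta$ containing the supports of $p_0$ and of a nice name for a code of
$\dot N_\beta$.

For $\alpha<\tau$, let $Z_\alpha$ be the set of $\beta$ such that $p_0$ does not
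force $\dot c_{[\alpha]}\notin\dot N_\beta$. This set is countable, by
disjointness and the ccc. For club many $\delta<\tau$, the set
$J_\beta\cap\Lambda$ lies below $I_{[\delta]}$ whenever $\alpha<\delta$ and
$\beta\in Z_\alpha$. By ($\chi$2), there is such a $\delta$ with
$\cf\delta=\w_1$ and $\chi(\delta)>\nu$. By (O1), there is a branching node
$\ell\in I_{[\delta]}$ lying strictly below every point of
$I_{[\delta]}\cap\bigcup_\beta J_\beta$. We show that
$p_0\Vdash\dot c_\ell\notin\dot N_\beta$ for every $\beta$, which is a
contradiction.

If $J_\beta\cap\Lambda$ lies below $I_{[\delta]}$, then $N_\beta$ is coded in
$V_{\w_1}^{\ell'}$ for some $\ell'<\ell$. The real $c_\ell$ is Cohen over that
model, so it avoids $N_\beta$.

Otherwise $\beta\notin Z_\alpha$ for all $\alpha<\delta$. Choose a successor
ordinal $\alpha<\delta$ such that $[\alpha]$ lies above all points of $J_\beta$
that are below $I_{[\delta]}$. The sets $\{o,[\alpha]\}$ and $\{o,\ell\}$ are
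good and isomorphic. By Lemma~\ref{lem:good}(b), the map that fixes $J_\beta$
pointwise and sends $[\alpha]$ to $\ell$ is an isomorphism. Since $p_0$ forces
$\dot c_{[\alpha]}\notin\dot N_\beta$, Lemma~\ref{lem:transfer} shows that it
forces $\dot c_\ell\notin\dot N_\beta$.
\end{proof}

\begin{lemma}\label{lem:exclude}
In $V[G]$, we have $\bspec\sub D$.
\end{lemma}

\begin{proof}
As $\mathfrak c=\theta$, we need only consider cardinals $\nu\notin D$ with
$\aleph_1<\nu<\theta$. Suppose $p_0$ forces that $\dot E_\beta$, for $\beta<\nu$,
are pairwise disjoint Borel sets, and that $\dot x_\beta\in\dot E_\beta$. We
identify $\dot E_\beta$ with a nice name for a Borel code, and take
$\dot x_\beta$ to be nice. We shall find a name $\dot x^*$ such that
$p_0\Vdash\dot x^*\notin\dot E_\beta$ for all $\beta$. Choose a full set
$K_\beta\sub\Omega$ containing the supports of $p_0$, $\dot x_\beta$, and
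$\dot E_\beta$, and let $Z=\bigcup_\beta K_\beta$. Thus $|Z|\le\nu$.

There is a regular cardinal $\lambda$ with $\aleph_2\le\lambda\le\nu$ such that
\begin{itemize}
\item[$\circ$] $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$,
\item[$\circ$] $D\cap[\lambda,\nu]=\emptyset$, and
\item[$\circ$] $\tau<\lambda$ if $\tau<\nu<\kappa$.
\end{itemize}
Indeed, $\lambda=\nu$ works unless $\nu$ is singular or is the successor of a
cardinal of countable cofinality. In those cases let $\sigma$ be $\nu$ or its
predecessor, respectively. By (A2) and (A3), $\sigma\notin D$ and $D\cap\sigma$
is bounded in $\sigma$. So any sufficiently large double successor below $\sigma$
works.

Fix a sufficiently large regular $\Theta$. Call $M\prec H(\Theta)$
\emph{suitable} if it contains all the objects named so far, is closed under
countable sequences, and satisfies $|M|<\lambda$ and $M\cap\lambda\in\lambda$.
Every subset of $H(\Theta)$ of size ${<}\lambda$ is contained in a suitable $M$.
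Every member of a suitable $M$ that has size ${<}\lambda$ is a subset of $M$.

Let $M$ be suitable and $k\in\Lambda\setminus M$. Let $t$ be the longest initial
segment of $k$ in $M$, and let $t\cat(\eps,\xi)$ be the next one. Then
$\xi\notin M$. Let $\gamma$ be the least ordinal of $M$ above $\xi$, and let
$\delta=\sup(M\cap\xi)$. Both $\gamma$ and $\delta$ have uncountable cofinality,
by elementarity and countable closure. We call
\[
H=\bigcup_{\delta\le\zeta<\gamma}I_{t\cat(\eps,\zeta)}
\]
the \emph{block} with data $(t,\eps,\delta,\gamma)$. The blocks partition
$\Lambda\setminus M$ into convex sets of uncountable cofinality and coinitiality.
Points of $M$ accumulate to the end of $H$ that faces $t$.

\smallskip
\noindent\emph{Claim.} There are a suitable $M$ and an
$\alpha^*\in\nu\setminus M$ such that $\chi(\delta)>\nu$ for every block, with
data $(t,\eps,\delta,\gamma)$, that meets $K_{\alpha^*}$.
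\smallskip

If $\nu>\kappa$, then $\kappa<\lambda$, so $\Lambda\sub M$ and there are no
blocks. If $\nu<\kappa$ and $\nu\le\tau$, then any choice works by ($\chi$1).
Suppose $\tau<\nu<\kappa$. Build a continuous increasing chain
$\langle M_i:i\le\tau\rangle$ in which $M_0$ and each $M_{i+1}$ are suitable and
$M_i\in M_{i+1}$. Then $M_i$ is also suitable whenever $\cf i>\w$. Choose
$\alpha^*\in\nu\setminus M_\tau$. For all large $i$, we have
$K_{\alpha^*}\cap M_i=K_{\alpha^*}\cap M_\tau$, and $M_i$ contains $t$ and
$\gamma$ for each of the countably many $M_\tau$-blocks meeting $K_{\alpha^*}$.
For such $i$, each $k\in(K_{\alpha^*}\cap\Lambda)\setminus M_i$ determines the
same $t,\eps,\gamma$ over $M_i$ as over $M_\tau$. The corresponding value of
$\delta$ is $\sup(M_i\cap\gamma)$, which is a strictly increasing continuous
function of $i$. By ($\chi$2), some $M_i$ with $\cf i=\w_1$ is as required. This
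proves the claim.

Fix such $M$ and $\alpha^*$, and let $\HH$ be the countable set of blocks meeting
$K_{\alpha^*}$. Choose a full $R\in M$ that includes $K_{\alpha^*}\cap M$ and
contains a point between any two members of $\HH$ that have a point of $M$
between them. This is possible by countable closure and elementarity. Let
$K=K_{\alpha^*}\cup R$. Then $K$ is full, $K\cap M=R$, and $R$ contains the
support of $p_0$. Each gap of $R\cap\Lambda$ contains at most two members of
$\HH$, since among any three, the middle one is separated from one of the others
by a point of $M$.

For $H\in\HH$ with data $(t,\eps,\delta,\gamma)$, consider the branching node
$s=t\cat(\eps,\delta)$ and its children on the side facing $t$. Since
$\chi(\delta)>\nu$, one of these children, say $u_H$, is branching and has the
property that $Z$ misses $I_v$ for $v=u_H$ and for every sibling $v$ of $u_H$
with larger index. Note that $I_{u_H}\sub H$. By Lemma~\ref{lem:copy}, the
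identity on $R\cap\Lambda$ extends to an isomorphism $f$ on $K\cap\Lambda$ that
maps each $K\cap H$ into $I_{u_H}$.

Extend $f$ to an isomorphism on all of $K$ that fixes $R$ and maps $K\setminus R$
outside $Z\cup R$. Let us check that there is room for this. If $i\in R\cap B$
and $K\cap Y_i\not\sub R$, then $Y_i\in M$ but $Y_i\not\sub M$. So
$|Y_i|\ge\lambda$, and hence $|Y_i|>\nu$, because $|Y_i|\in D$. The points
$i\in(K\cap B)\setminus R$ can be sent to distinct points of
$B\setminus(Z\cup R)$, because $|B|>\nu$. For these $i$, the set $Y_i$ misses
$R$, and $Y_{f(i)}$ misses $Z\cup R$. Now define
\[
\dot x^*=f(\dot x_{\alpha^*}).
\]

Fix $\beta<\nu$. For each $H\in\HH$ with data $(t,\eps,\delta,\gamma)$, use
$\cf\delta>\w$ to choose $\zeta_H\in M\cap\delta$ such that $K_\beta$ misses
$I_{t\cat(\eps,\zeta)}$ whenever $\zeta_H\le\zeta<\delta$. Consider the following
requirements on an ordinal $\alpha<\nu$ and a bijection $g$ from $K$ onto a full
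subset of $\Omega$.
\begin{enumerate}[(1)]
\item $g$ restricts to a similarity of the $\Lambda$-parts, maps points of $B$
into $B$, and maps points of $Y_i$ into $Y_{g(i)}$.
\item $g$ fixes $R$ pointwise, and $g[K\setminus R]$ misses $K_\beta\cap M$.
\item If $k\in K\cap H$, where $H$ has data $(t,\eps,\delta,\gamma)$, then
$g(k)\in I_{t\cat(\eps,\zeta)}$ for some $\zeta$ with $\zeta_H\le\zeta<\gamma$.
\item $g(\dot x_{\alpha^*})=\dot x_\alpha$, and if $\beta\in M$ then
$\alpha\ne\beta$.
\end{enumerate}
They are satisfied by $\alpha^*$ and the identity. Fix an enumeration of $K$, and
view $g$ as the corresponding enumeration of its range. The structure of $K$
mentioned in (1), and the name $\dot x_{\alpha^*}$, are then described by
hereditarily countable sets. The other parameters are members of $M$ or countable
sequences of members of $M$; note that (3) does not use $\delta$. All of these
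belong to $M$. By elementarity, the requirements are met by some $\alpha\in M$
and some $g$ whose range is contained in $M$.

It follows that $\alpha\ne\beta$, that $g[K\setminus R]$ misses $K_\beta$, and
that the ordinal $\zeta$ in (3) is less than $\delta$. Also $g$ is an
isomorphism, by Lemma~\ref{lem:full}. By the choice of $\zeta_H$ and $u_H$, no
point of $K_\beta$ lies between $g(k)$ and $f(k)$ for any
$k\in(K\cap\Lambda)\setminus R$. Therefore
\[
(f\circ g^{-1})\cup\mathrm{id}_{K_\beta}
\]
is an injective function that is increasing on $\Lambda$. By
Lemma~\ref{lem:good}(b), it is an isomorphism. It fixes $p_0$ and
$\dot E_\beta$, and it sends $\dot x_\alpha$ to $\dot x^*$. Since
$\alpha\ne\beta$, the condition $p_0$ forces $\dot x_\alpha\notin\dot E_\beta$.
By Lemma~\ref{lem:transfer}, it forces $\dot x^*\notin\dot E_\beta$. As $\beta$
was arbitrary, $p_0$ forces that the sets $\dot E_\beta$ do not cover $2^\w$.
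\end{proof}

By Lemmas~\ref{lem:partitions}, \ref{lem:small}, and \ref{lem:exclude}, we have
$\bspec=D$ and $\aT=\kappa$ in $V[G]$. Theorem~\ref{thm:known}(d) now gives the
stated value of $\cspec$.
\end{proof}

The Borel partitions in Lemma~\ref{lem:partitions} consist of $F_{\sigma\delta}$
sets. On the other hand, the proof of Lemma~\ref{lem:exclude} applies without
change to projective sets, each coded by a formula and a real. So in our model,
every pointclass between the $F_{\sigma\delta}$ sets and the projective sets has
partition spectrum $D$.

Two questions remain about the hypotheses. In Corollary~\ref{cor:class}, the
nonexistence of $0^\dagger$ is used only to see that (A3) is necessary. The
counterexample in \cite{Schembecker} starts from a ground model in which \gch\
fails.

\begin{question}
Does $\bspec$ satisfy {\rm(A3)} in every ccc extension of a model of \gch?
\end{question}

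The only step of our construction that may fail to be ccc is the addition of a
gauge.

\begin{question}
For singular $\kappa$, does \gch\ alone suffice to obtain
Theorem~\ref{thm:main} by ccc forcing?
\end{question}

\end{document}
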